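\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathbf U}
\newcommand{\g}{\mathfrak g}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Diff}{\mathrm{Diff}(\C,0)}
\newcommand{\Cex}{$\mathcal C^{\mathrm{ex}}$}
\newcommand{\Ctop}{$\mathcal C^0$}
\newcommand{\TRs}{(TR$^*$)}
\newcommand{\step}[1]{\smallskip\noindent\textit{-Step #1.} }
\renewcommand{\emph}[1]{\textbf{#1}}
\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
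\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}

\title[Complete families beyond the tame case]{Topological moduli of germs of holomorphic foliations: complete families beyond the tame case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 37F75; Secondary 32M25, 32S65}
\keywords{Holomorphic foliations, singularities, holonomy, moduli space, complete families.}

\begin{document}

\begin{abstract}
Mar\'in, Mattei and Salem constructed a topologically complete family for every tame germ of foliation on $(\C^2,0)$. We examine the hypotheses that make up tameness. For every germ, saddle-nodes allowed, we construct a family that is complete for conjugacies lifting to the reduction of singularities. For generalized curves we prove the topological statement under a weakened transverse rigidity condition alone, with no finiteness assumption and no restriction on chains. An example shows that rigidity cannot be dropped.
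\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mar\'in, Mattei and Salem have devoted three papers, surveyed in \cite{MMS4}, to the topological classification of germs of singular foliations on $(\C^2,0)$. With the semi-local invariants fixed, they compute a moduli space in \cite{MMS1} and a universal deformation in \cite{MMS2}. In \cite[Theorem A]{MMS3} they obtain a complete family. It contains every topological class with the given invariants, each at most countably many times, and every equisingular family over a simply connected manifold factorizes through it. That theorem concerns \emph{tame} foliations, which are subject to four hypotheses: absence of saddle-nodes, finite type, a condition (NC) excluding chains, and a transverse rigidity condition (TR). Here we construct a complete family with none of these hypotheses. We prove the topological statement without finite type and without (NC), and we show that it is false without (TR).

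\medskip

Throughout, $\F$ is a non-reduced germ of foliation. Its minimal reduction $\F^\sharp$ is defined on a surface $M$ along the exceptional divisor $\E$ and has singular set $\Sigma$. As in \cite{CCD}, the dicritical components are everywhere transverse to $\F^\sharp$ and pairwise disjoint. A point of $\Sigma$ is a \emph{saddle-node} if the ratio of its eigenvalues is zero, and \emph{nodal} if this ratio is a positive real number. It is a \emph{Cremer point} if the ratio is negative irrational and the point is not linearizable. Without saddle-nodes, $\F$ is a \emph{generalized curve}.

A \emph{block} is a connected component of the union of the invariant components of $\E$. Cutting the blocks at their nodal corners gives the \emph{cut-components}. A component is \emph{branching} if it contains at least three points of $\Sigma$, and a block is \emph{simple} if it has at most one branching component. A subgroup of $\Diff$ is \emph{topologically rigid} if every orientation preserving homeomorphism germ conjugating it to a subgroup of $\Diff$ is holomorphic. Non-solvable groups are rigid \cite{Nakai}. The first two conditions below are those of \cite{MMS3}; we shall only need the third.
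\begin{enumerate}
\item[(NC)] \textit{Each block has a component whose number of singular points is not $2$.}
\item[(TR)] \textit{Each cut-component with a branching component has a component whose holonomy group is topologically rigid.}
\item[\TRs] \textit{Condition (TR) holds for the cut-components of the non-simple blocks.}
\end{enumerate}

A foliation $\G$ has the \emph{SL-type} of $\F$ if there is an orientation preserving homeomorphism $f:\E\to\E_\G$ such that:
\begin{enumerate}[(SL1)]
\item \textit{$f$ preserves the singular sets and the intersection numbers of the components;}
\item \textit{for $s\in\Sigma$, the germs of $\F^\sharp$ at $s$ and of $\G^\sharp$ at $f(s)$ are conjugated by a biholomorphism sending each component $D\ni s$ to $f(D)$;}
\item \textit{$f$ identifies the holonomy representations of the invariant components, up to conjugacy in $\Diff$.}
\end{enumerate}
Away from saddle-nodes, and given (SL3), condition (SL2) is the equality of the Camacho-Sad indices \cite{MaMo}. For generalized curves we thus recover the notion of \cite{MMS3}.

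A \emph{\Ctop-conjugacy} is a homeomorphism germ that maps leaves to leaves and preserves the orientations of the space and of the leaves. It is \emph{excellent}, or \Cex, if it lifts to a homeomorphism between the reductions that is holomorphic at the non-nodal singular points. Two families over $P$ are \emph{locally conjugated} if their germs at each point of $P$ are conjugated by a map over $P$. Equisingular families, including those over infinite dimensional spaces, are defined in \S\ref{families}.

\begin{thmm}\label{A}
Let $\F$ be any germ of singular foliation. There are a space $V$, equal to some $\C^\tau$ or to $\C\{z\}$, a discrete set $\mathbf D$ and an equisingular family $\F_\U$ over $\U=V\times\mathbf D$, with the SL-type of $\F$, having the following properties.
\begin{enumerate}
\item Every foliation with the SL-type of $\F$ is \Cex-conjugated to a fiber of $\F_\U$.
\item Let $\G_P$ be an equisingular family over a contractible Stein manifold, with $\G_P(t_0)$ \Cex-conjugated to $\F_\U(u_0)$. There is a holomorphic map $\lambda:P\to\U$ with $\lambda(t_0)=u_0$ such that $\G_P$ and $\lambda^*\F_\U$ are locally \Cex-conjugated. It suffices that $P$ be connected and simply connected if $\F$ satisfies condition (R) of \S\ref{slices}, for instance if each cut-component has a component with non-abelian holonomy.
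\item There are a group $\Gamma$ of biholomorphisms of $\U$ and a countable group $\mathbf I$ acting on $\U/\Gamma$ such that two fibers are \Cex-conjugated if and only if their parameters define the same $\mathbf I$-orbit.
\end{enumerate}
\end{thmm}

Our main result is the topological version. Recall that a generalized curve is of \emph{finite type} exactly when its space of infinitesimal moduli $H^1(\mathsf A_\F,\mathcal T_\F)$ is finite dimensional \cite[Theorem 5.15]{MMS2}. Foliations satisfying (TR) that are not of finite type appear in \cite[\S8]{MMS1}.

\begin{thmm}\label{B}
Let $\F$ be a generalized curve satisfying \TRs. The family of Theorem~\ref{A} can be chosen with $V\simeq H^1(\mathsf A_\F,\mathcal T_\F)$ and with the following properties.
\begin{enumerate}
\item Every foliation with the SL-type of $\F$ is \Ctop-conjugated to a fiber of $\F_\U$.
\item Let $\G_P$ be an equisingular family over a connected and simply connected manifold. Assume that $\G_P(t_0)$ is a generalized curve satisfying \TRs, \Ctop-conjugated to $\F_\U(u_0)$. There is a holomorphic map $\lambda:P\to\U$ with $\lambda(t_0)=u_0$ such that $\G_P$ and $\lambda^*\F_\U$ are locally \Ctop-conjugated.
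\item There is a countable group $\mathbf I_0$ acting on $\U/\Gamma$ such that two fibers are \Ctop-conjugated if and only if their parameters define the same $\mathbf I_0$-orbit. If $\F$ is of finite type, or has no Cremer point, each topological class occurs at most countably many times in $\U$.
\end{enumerate}
\end{thmm}

We assume \TRs{} for $\G_P(t_0)$ only because the excellence theorem that we quote (Theorem~\ref{exc}) is worded for two foliations satisfying (TR). The proof of \cite[Theorem A(2)]{MMS3} applies it with (TR) known for one of the two; see also \cite[Theorem B]{MM}. With that reading our assumption can be deleted and the proof is unchanged.

Say that a family is \emph{weakly complete} for $\F$ if every equisingular family over some $\C^n$ with the SL-type of $\F$ is fiberwise \Ctop-conjugated to one of its holomorphic pull-backs. Neither the rigidity nor the infinite dimensional parameter space can be avoided in Theorem~\ref{B}:

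\begin{thmm}\label{C}
\begin{enumerate}
\item There is a non-dicritical generalized curve of finite type, satisfying (NC) and having only hyperbolic singular points, for which no weakly complete family has countable topological classes. In particular \cite[Theorem A]{MMS3} is false without (TR).
\item A generalized curve that satisfies \TRs, has no Cremer point and is not of finite type has no finite dimensional weakly complete family.
\end{enumerate}
\end{thmm}

We do not characterize the non-rigid foliations for which Theorem~\ref{B} remains true, and we do not know whether the Stein assumption in Theorem~\ref{A} is needed. In the presence of saddle-nodes we only treat excellent conjugacies.

\medskip

In Section~\ref{S2} we describe families by cocycles on a tree. For generalized curves this description is due to \cite[Theorem B]{MMS1} and \cite{MMS2}, following \cite{MS}; we prove it in a form that covers saddle-nodes. The new point is that the cocycles can be normalized, starting from a root, into a linear slice, even in infinite dimension. The pruning of \cite[\S3]{MMS1} is the case where the slice is a point. Section~\ref{S3} continues the local factorizations analytically and proves Theorem~\ref{A}.

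In Section~\ref{S4} we cut a topological conjugacy along the dicritical components and replace the simple blocks by rigid ones, so that the excellence theorem applies. No topological classification of chains is needed, which avoids the open questions on Cremer germs mentioned in \cite[\S4.1]{MMS3}. Section~\ref{S5} proves Theorem~\ref{C} using the classical flexibility of real affine groups, cf.\ \cite{CeS,Nakai}. The logarithmic foliations of \cite{Paul} show that the SL-type is not a topological invariant without (TR); in our example the SL-type stays fixed.

\section{A locally complete family}\label{S2}

\subsection{Equisingular families and markings}\label{families}
A \emph{family} over a complex manifold $P$ consists of a submersion onto $P$ with two-dimensional fibers, a section, and a germ along the section of a foliation by curves tangent to the fibers. It is \emph{equireducible} if the section is its singular locus and, locally over $P$, the minimal reductions of the fibers result from blowing up centers \'etale over $P$, the final singular locus being \'etale too \cite[\S2.1]{MMS3}. It is \emph{equisingular} if moreover, locally over $P$:
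\begin{enumerate}[(a)]
\item the holonomy representation of each invariant component is conjugated to a constant one by germs depending holomorphically on the parameter;
\item the reduced family is holomorphically trivial near each singular point.
\end{enumerate}
For generalized curves (b) amounts, given (a), to the constancy of the Camacho-Sad indices, by the theorems of Poincar\'e and Mattei-Moussu with parameters (cf.\ \cite[Theorem 3.8]{MMS2}). So this is the definition of \cite{MMS3}.

A map $t\mapsto g_t$ from $P$ to $\C\{z\}$ or $\Diff$ is \emph{holomorphic} if $g_t(z)$ is holomorphic near $P\times\{0\}$. A \emph{biholomorphism} between such spaces is a bijection that preserves holomorphic maps in both directions. A \emph{family over $\U$} assigns to each holomorphic map $\lambda:P\to\U$ a family $\lambda^*\F_\U$ over $P$, compatibly with pull-backs. If $\U$ is finite dimensional, this is an ordinary family.

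A \emph{marking} of $\G$ is an isotopy class, relative to $\Sigma$, of homeomorphisms $f$ satisfying (SL1)--(SL3). Over a connected and simply connected base, the local reductions of an equisingular family glue, and a marking of one fiber extends by continuity to all fibers, as in \cite[\S2.2]{MMS3}. We use the same notions for germs \emph{along a block}; markings must then preserve the corners with the dicritical components.

By the Camacho-Sad formula \cite{CS}, each invariant component $D$ carries a non-nodal singular point. A conjugacy commutes with holonomy, so a \Cex-conjugacy is transversely holomorphic along $D^*:=D\setminus\Sigma$. It also preserves the index of a node, which is the slope of the leaves in the homology of the complement of the two branches. Hence it carries markings to markings.

\subsection{Transverse symmetries}
Let $\mathsf T$ be the graph whose vertices are the invariant components $D$ and the non-nodal points $s\in\Sigma$, with an edge $e$ joining $D$ to $s$ whenever $s\in D$. It is a disjoint union of trees, one for each cut-component. Write $D_e^*$ for a small punctured disc around $s$ in $D$.

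Consider two germs of equisingular families over $(P,t_0)$ and a homeomorphism $f$ between the divisors of their special fibers. At a regular point $p$ of an invariant component, the space of local leaves is a germ isomorphic to $(\C,0)\times(P,t_0)$, in which the divisor is $\{0\}\times P$. A \emph{transverse isomorphism} over a set $A$ of such points is a collection of biholomorphisms over $P$, between the leaf spaces at $p$ and at $f(p)$ for $p\in A$, which preserve the divisor and commute with holonomy along paths in $A$. Homotopies of $f|_A$ transport transverse isomorphisms.

Take as first family the constant one $\F\times P$, as second a marked germ $\G$, and let $f$ represent the marking. A \emph{frame} of $\G$ is:
\begin{itemize}
\item at $D$, or at $e$, a transverse isomorphism over $D^*$, or over $D_e^*$;
\item at $s$, a collection of frames at the edges $e\ni s$ induced by a single holomorphic conjugacy $\phi_s$ of the two families at $s$, respecting the branches, and by homotopies from $\phi_s|_{D_e^*}$ to $f|_{D_e^*}$ in small punctured discs.
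\end{itemize}
Equisingularity says that frames exist at every vertex. They restrict to frames at the adjacent edges.

The frames of $\F$ at a vertex or edge $\star$ form a group $G_\star$. Those of $\F\times P$ form a group $G_\star(P)$, whose elements we call the \emph{holomorphic germs} with values in $G_\star$. It acts simply transitively on the frames of $\G$ at $\star$. Fix for each $D$ a transversal with a coordinate $z$, and paths to the discs $D_e^*$. Then $G_D\subset G_e\subset\Diff$ are the centralizers of the holonomy group $H_D$ and of the local holonomy $h_e$, and $G_s\subset\prod_{e\ni s}G_e$.

Let $\g_D$ and $\g_e$ be the spaces of holomorphic vector fields vanishing at $0$ and invariant under $H_D$ and $h_e$. Let $\g_s$ be the space of vector fields at $s$ that are tangent to $\E$ and whose flow preserves $\F^\sharp$, modulo those tangent to $\F^\sharp$. The restriction $\g_v\to\g_e$ from a vertex to an edge is injective, by analytic continuation. If $s$ is not a saddle-node, the theorems of Poincar\'e and Mattei-Moussu \cite{MaMo}, with parameters, give
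\begin{equation}\label{MM}
G_s\to G_e\ \text{ is onto},\qquad \g_s=\g_e.
\end{equation}

It is convenient to work in the central extension
\[
\wt{\mathrm{Diff}}=\{(g,\ell)\in\Diff\times\C\ :\ e^\ell=g'(0)\}.
\]
We denote by $\wt G_\star$ the full preimage of $G_\star$ in $\wt{\mathrm{Diff}}$, or in its square if $\star$ is a corner.

\begin{lema}\label{groups}
Each $\wt G_\star$ has a normal subgroup $\wt G^0_\star$ of one of the following types.
\begin{enumerate}[(a)]
\item $\g_\star=0$ and $\wt G^0_\star=1$.
\item $\g_\star=\C X$ and $\wt G_\star^0=\exp(\C X)\simeq\C$.
\item $\dim\g_\star=\infty$. If $\star$ is a component or an edge, its holonomy group is finite of some order $n$, and in a linearizing coordinate
\[
\wt G_\star=\wt G_\star^0=\{(ze^{b(z^n)},b(0)):b\in\C\{z\}\}.
\]
If $\star=s$, then $\wt G_s^0\to\wt G_e$ is a biholomorphism for each $e\ni s$.
\end{enumerate}
The holomorphic germs with values in $\wt G_\star$ are the products of a constant by a holomorphic germ with values in $\wt G^0_\star$.
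\end{lema}

\begin{proof}
Suppose $\dim\g_\star\geq2$. The quotient of two independent elements is a non-constant invariant meromorphic function. (At $s$, divide their values on a form defining $\F^\sharp$.) For a component or an edge, the holonomy group is then finite, hence linearizable, and (c) follows. At $s$, the foliation has a first integral $u=x^py^q$ in suitable coordinates, with $p,q$ coprime \cite{MaMo}. Its automorphisms act by $u\mapsto ue^{c(u)}$, and each $c\in\C\{u\}$ is realized by $(x,ye^{c(u)/q})$. The induced maps $ye^{c(y^q)/q}$ and $xe^{c(x^p)/p}$ on the transversals form the required group $\wt G^0_s$.

Suppose $\dim\g_\star\le1$ and let $g_t$ be a holomorphic germ. Then $d_tg_t\circ g_t^{-1}$ is a one-form on $P$ with values in $\g_\star$. (At $s$, differentiate the local automorphisms that induce $g_t$.) In case (a) it vanishes. In case (b) it equals $db\otimes X$ for a holomorphic function $b$ with $b(t_0)=0$, and $g_t=\exp(b(t)X)g_{t_0}$. The flow is injective in $\wt{\mathrm{Diff}}$, because either $\ell=tX'(0)$ with $X'(0)\ne0$, or $X$ vanishes to order at least two.

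In all cases $\wt G^0_\star$ is the union of the images of the holomorphic maps $\C\to\wt G_\star$ passing through the identity, so it is normal.
\end{proof}

We write $\pi_0(\wt G_\star)=\wt G_\star/\wt G^0_\star$.

\subsection{The cocycle of a family}
In each tree of $\mathsf T$ choose a component of $\E$ as \emph{root}. Write the edges as $e=(v,w)$, with $v$ nearer to the root. Every vertex $w$ other than a root is the end of exactly one edge. The group $G=\prod_vG_v$ acts on $Z=\prod_eG_e$ by
\[
(z\cdot g)_e=g_v^{-1}z_eg_w,\qquad e=(v,w).
\]
A system of frames $\alpha=(\alpha_v)$ of a marked germ of family has a \emph{cocycle} $z\in Z(P)$, given by $z_e=\alpha_v^{-1}\alpha_w$. Replacing $\alpha$ by $\alpha g$ replaces $z$ by $z\cdot g$. The orbit of $z$ does not depend on the representative of the marking.

\begin{prop}\label{cocycle}
\begin{enumerate}
\item Two marked germs of equisingular families are \Cex-conjugated along a block $N$, compatibly with the markings, if and only if the restrictions of their cocycles to $N$ lie in the same orbit.
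\item For every holomorphic map $z:P\to Z$ there is a marked equisingular family $\F_z$ over $P$ with cocycle $z$. Its construction commutes with pull-backs.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A \Cex-conjugacy compatible with the markings carries frames to frames with the same cocycle. Conversely, let $\alpha,\alpha'$ be frames with the same cocycle. Then the transverse isomorphisms $\beta_v=\alpha'_v\alpha_v^{-1}$ agree along the edges. Call \emph{special} the singular points and the corners of $N$, including its corners with dicritical components.

\step1 We choose a local conjugacy $\phi_s$ at each special point. At a non-nodal singular point, take a holomorphic one inducing $\beta_s$. At a dicritical corner on $D$, take a holomorphic one that preserves the divisor and induces $\beta_D$.

At a node, use in both families coordinates in which the leaves are $y=cx^\nu$, with $\nu>0$ irrational. Since they commute with irrational rotations, the $\beta_D$ read $y\mapsto a(t)y$ along $\{y=0\}$ and $x\mapsto b(t)x$ along $\{x=0\}$. If only $\{y=0\}$ lies in the divisor, take $\phi_s=(x,ay)$. Otherwise put
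\[
r=\log|y|-\nu\log|x|,\qquad \phi_s(x,y)=\big(b^{\chi(r)}x,\ a^{1-\chi(r)}y\big),
\]
where $\chi$ is smooth, equal to $0$ for $r\ll0$ and to $1$ for $r\gg0$. The function $r$ is constant on leaves, so $\phi_s$ maps leaves to leaves. If $\chi'$ is small enough, $r\circ\phi_s$ is a strictly increasing function of $r$, and $\phi_s$ is a homeomorphism. It is linear near each punctured axis and induces $\beta_D$ there.

\step2 For each component $D$ of $N$, choose diffeomorphisms $F_t:D_t\to D'_t$, smooth in $t$ and equal to the $\phi_s$ near the special points. Choose them isotopic to the map given by the markings. Near a singular point $s$, the isotopy is a homotopy between maps of punctured discs, and two such homotopies differ by an integer number of turns. Dehn twists around $s$ are isotopic to the identity. Composing $F$ with such twists, we arrange that this homotopy is the one through which $\phi_s$ induces $\beta_D$. Then $\beta_D$ becomes a transverse isomorphism over $F$, induced by $\phi_s$ near each special point.

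\step3 Let $D^\circ$ be $D$ minus small discs around the special points. Near $F(D^\circ)$, take a smooth complex function $\xi$ on the total space that restricts to a coordinate on each $D'_t$. By a partition of unity, there is a smooth function $X$ near $D^\circ$ equal to $\xi\circ F$ on the divisor and to $\xi\circ\phi_s$ near the boundary circles. Define $\Phi(m)$ as the point of the local leaf $\beta_D(m)$ at which $\xi=X(m)$. Together with $t$ and a transverse coordinate, each of $X$ and $\xi$ forms a system of local coordinates. So $\Phi$ is a germ of diffeomorphism along $D^\circ$ that conjugates the foliations. It equals $\phi_s$ near the boundary circles. These maps glue to the required conjugacy.

\smallskip
(2) For an edge $e$ joining $D$ to $s$, take coordinates $(x,y)$ at $s$ with $D=\{y=0\}$, and a small circle $\{|x|=\varepsilon\}$ in $D$. Each $g\in G_e$ is induced by a unique germ $\hat g$ of holomorphic automorphism of $\F^\sharp$ along this circle that preserves $x$. It depends holomorphically on $g$ and is the identity on $D$. Cut $M\times P$ along the hypersurfaces $|x|=\varepsilon$ and glue it back by $\hat z_e(t)$, in the direction prescribed by the orientation of $e$.

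We obtain a germ of foliated manifold along $\E\times P$, with the same holonomies and singular points as before. Its tautological frames have cocycle $z$. The self-intersections are unchanged, by the Camacho-Sad formula. So the components can be blown down successively over $P$ \cite{FN}, and the foliation extends across the resulting section, which has codimension two. The reduction is minimal, since minimality is read on the weighted dual graph and on the types of the singular points.
\end{proof}

\subsection{Gluing along the dicritical components}
Consider two germs of equireducible families over $(P,t_0)$. Let $\sigma$ be an isomorphism between their dual graphs that preserves self-intersections and dicritical components.

\begin{defin}\label{weak}
A \emph{weak conjugacy over $\sigma$ along a block $N$} is a homeomorphism $\Phi$ over $P$, between the complements of the blocks $N$ and $\sigma(N)$ in some of their neighborhoods, with the following properties.
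\begin{enumerate}[(a)]
\item It conjugates the foliations, preserves the orientations, and extends to a homeomorphism when the two blocks are collapsed to a point in each fiber.
\item It maps each dicritical component $D$ meeting $N$ into $\sigma(D)$.
\item It is \emph{untwisted} at each corner $p=D\cap N$. To define this, take coordinates at $p$ with $N=\{x=0\}$, $D=\{y=0\}$ and $x$ constant on leaves, and similar ones at $\sigma(p)$. Near a small circle $\{|x|=\varepsilon,\,y=0\}$ we have $\Phi=(X(x,t),Y(x,y,t))$. We require the loop $\theta\mapsto Y(\varepsilon e^{i\theta},\delta,t)$ to have winding number $0$ for small $\delta>0$.
\end{enumerate}
\end{defin}

The winding numbers add under composition, so weak conjugacies can be composed and inverted. A \Cex-conjugacy along $N$ is a weak conjugacy, since the loop then bounds a disc in $\C^*$.

\begin{lema}\label{glue}
If there is a weak conjugacy over $\sigma$ along each block, the two germs of families are \Ctop-conjugated. If these conjugacies are excellent, the resulting one is excellent, and its isotopy class on each dicritical component can be prescribed.
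\end{lema}

\begin{proof}
We take for $P$ a small ball. Let $D$ be a dicritical component. The maps $X$ extend to its corners and preserve the orientation. Extend them from the discs $|x|\le2\varepsilon$ to homeomorphisms $F_t:D_t\to\sigma(D)_t$, continuous in $t$. This is possible in any isotopy class relative to the corners: use the Schoenflies theorem at $t_0$ and isotopy extension \cite{EK} for nearby $t$.

Identify neighborhoods of $D$ and $\sigma(D)$ smoothly with neighborhoods of the zero sections of their normal bundles, so that the leaves become fibers. These bundles have the same degree, so there is a bundle isomorphism $L$ over $F$. Over each disc $|x|\le2\varepsilon$ it is multiplication by a nowhere vanishing function.

Let $\mathrm{Emb}$ be the space of orientation preserving embeddings of a disc into $\C$ that fix $0$. By the theorems of Kister and Kneser \cite{Kister,Kneser}, evaluation at a non-zero point is a weak homotopy equivalence $\mathrm{Emb}\to\C^*$. The restrictions of $Y$ to $|x|=\varepsilon$ and of $L$ to $|x|=2\varepsilon$ are two maps $S^1\times P\to\mathrm{Emb}$ with winding number $0$, so they are homotopic.

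Use the given conjugacies near the blocks, up to $|x|=\varepsilon$. Use these homotopies over the annuli $\varepsilon\le|x|\le2\varepsilon$, and $L$ over the rest of $D$. The resulting map is continuous and injective near the divisor, and it is open by invariance of domain. It descends to the required conjugacy.
\end{proof}

\subsection{Normalization of the cocycles}\label{slices}

\begin{lema}\label{slice}
For each edge $e=(v,w)$ there is a subset $S_e\subset\wt G_e$ such that the product map $S_e\times\wt G_w^0\to\wt G_e$ is a biholomorphism. It is biholomorphic to $V_e\times\pi_0(\wt G_e)$, where $V_e\simeq\g_e/\g_w$ is $0$, $\C$ or $\C\{z\}$.
\end{lema}

\begin{proof}
If $\g_w=\g_e$, then $\wt G^0_w\simeq\wt G^0_e$, and we take representatives of the cosets. If $\g_w=0$, we take $S_e=\wt G_e$. Otherwise $h_e$ has finite order $n$, and Lemma~\ref{groups} leaves two cases.

\textit{Case $\g_w=\C X$.} Write $X=(z^{kn+1}+\cdots)\partial_z$ with $k\geq0$, and write the elements of $\wt G_e$ as $z\exp(\sum b_jz^{jn})$ with $\ell=b_0$. Composition on the right with $\exp(tX)$ adds $t$ to $b_k$. So we take $S_e=\{b_k=0\}$.

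\textit{Case where $w$ is a component with finite holonomy group, of order $m>n$.} Linearize this group and put $\zeta=e^{2\pi i/m}$. The map
\[
\pi(g)(z)=\frac1m\sum_{j=0}^{m-1}\zeta^{-j}g(\zeta^jz)
\]
keeps the monomials of $g$ whose degree is $1$ modulo $m$. We have $\pi(g)\in G_w$, and $\pi(g\circ k)=\pi(g)\circ k$ for $k\in G_w$. Hence $g=(g\circ\pi(g)^{-1})\circ\pi(g)$ is the only decomposition of $g$ as $g_1\circ k$ with $\pi(g_1)=z$ and $k\in G_w$. We take $S_e=\{\pi(g)=z,\ \ell=0\}$. It consists of the convergent series $z+\sum a_jz^j$ with $j\equiv1$ modulo $n$ and $j\not\equiv1$ modulo $m$.
\end{proof}

Put $\wt Z=\prod\wt G_e$, $\wt G=\prod\wt G_v$ and
\[
\wh\U=\prod_eS_e=V\times\Delta,\qquad V=\prod_eV_e,\qquad K=\prod_{w\text{ not a root}}\wt G^0_w,
\]
with $\Delta=\prod_e\pi_0(\wt G_e)$ discrete. Interleaving coefficients shows that $V$ is isomorphic to some $\C^\tau$ or to $\C\{z\}$. The map
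\[
\wh\U\times K\to\wt Z,\qquad(u,k)\mapsto u\cdot k,
\]
is a biholomorphism. Indeed, given $z$, start from $k_v=1$ at the roots and solve $k_vz_e=u_ek_w$ edge after edge, using Lemma~\ref{slice}. Since $K$ is normal in $\wt G$, the group $\wh\Gamma=\wt G/K$ acts by biholomorphisms on $\wh\U\simeq\wt Z/K$.

The kernel of $\wt Z\to Z$ is contained in $\prod_s\wt G_s$, so $\wt Z(P)/\wt G(P)=Z(P)/G(P)$. Call \emph{normal cocycle} of a marked germ of family any holomorphic germ $(P,t_0)\to\wh\U$ whose projection to $Z$ is the cocycle of a system of frames. Proposition~\ref{cocycle} and Lemma~\ref{glue} give:

\begin{cor}\label{local}
Every marked germ of equisingular family has a normal cocycle. Two such germs are \Cex-conjugated as marked families if and only if they have the same normal cocycles. In particular, the marked \Cex-classes of foliations form the set $\wh\U/\wh\Gamma$.
\end{cor}

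All these objects are products over the cut-components. We write $V_C$ for the factor of $V$ given by a cut-component $C$. Choose representatives $\mathbf D\subset\Delta$ of the $\wh\Gamma$-orbits of connected components of $\wh\U$, separately for each $C$, and put $\U=V\times\mathbf D$. Let $\Gamma$ be the product over $d\in\mathbf D$ of the groups induced on $V\times\{d\}$ by its stabilizer, so that $\U/\Gamma=\wh\U/\wh\Gamma$. We define $\lambda^*\F_\U=\F_z$, where $z$ is the projection of $\lambda$ to $Z$.

Finally, we consider the following condition.
\begin{enumerate}
\item[(R)] \textit{The roots can be chosen so that, for each cut-component $C$, either $\g_D=0$ at the root $D$ of $C$, or $V_C=0$.}
\end{enumerate}
When it holds, we make such a choice. The germs that preserve a non-zero vector field vanishing at $0$ form an abelian group, so $\g_D=0$ whenever $H_D$ is non-abelian.

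\section{Factorization of global families}\label{S3}

\begin{teo}\label{global}
Let $\G_P$ be a marked equisingular family over a connected and simply connected manifold, with $\G_P(t_0)$ \Cex-conjugated to $\F_\U(u_0)$ as a marked foliation. Assume that (R) holds, or that $P$ is a contractible Stein manifold. Then there is a holomorphic map $\lambda:P\to\U$ with $\lambda(t_0)=u_0$ such that $\G_P$ and $\lambda^*\F_\U$ are locally \Cex-conjugated as marked families. The same is true along any union of blocks, with the corresponding factor of $\U$.
\end{teo}

\begin{proof}
We need a holomorphic map $\lambda:P\to\wh\U$, with $\lambda(t_0)=u_0$, all of whose germs are normal cocycles. It will take its values in the component of $u_0$, hence in $\U$. We may treat one cut-component $C$ at a time. Let $D$ be its root.

\step1 Assume $\g_D=0$ or $V_C=0$. Every point of $P$ has a connected neighborhood $W$ on which frames and a normal cocycle $\lambda_W$ are defined. At any $t\in W$, the normal cocycles are exactly the germs of the maps $\lambda_W\cdot\gamma$, $\gamma\in\wh\Gamma$. If $V_C=0$, this is because they are all constant. If $\g_D=0$, it is because each holomorphic germ with values in $\wt G$ is the product of a constant and a germ with values in $K$, by Lemma~\ref{groups}.

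Two of these maps that agree near a point agree on $W$. So the germs of normal cocycles form a covering space of $P$. By Corollary~\ref{local}, one of the germs at $t_0$ takes the value $u_0$. Since $P$ is simply connected, it extends to a global section $\lambda$.

\step2 Assume that $P$ is contractible and Stein. The marking is then represented by a continuous family $(f_t)_{t\in P}$. The frames at $D$ form a sheaf on $P$, which is a torsor under the holomorphic maps to $G_D$. We claim that it has a global section.

If $\g_D=0$, it is a covering of $P$. If $\g_D=\C X$, its quotient by the holomorphic maps to $\exp(\C X)\subset G_D$ is a covering. Its structure sheaf therefore reduces to $\mathcal O_P$ or $\mathcal O_P^*$, and $H^1(P,\mathcal O)=H^1(P,\mathcal O^*)=0$.

Suppose that $H_D$ is finite and fix $o\in D^*$. The local leaf spaces at the points $f_t(o)$ glue to a germ of manifold over $P$ along a section, with one-dimensional fibers, on which $H_D$ acts. A frame is the same as a fiber coordinate that vanishes on the section and makes this action linear. The section has a Stein neighborhood \cite{Siu} and a trivial conormal bundle. Cartan's Theorem B then provides a global fiber coordinate, and averaging over $H_D$ makes the action linear. This proves the claim.

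Now consider only the systems of frames that contain this global frame at $D$. Their normal cocycles are locally the $\lambda_W\cdot\gamma$, where $\gamma$ has trivial component at the root. As in Step 1, they form a covering of $P$. After multiplying the global frame by a suitable constant element of $G_D$, one of them takes the value $u_0$ at $t_0$, and it extends to $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Assertion (1) follows from Corollary~\ref{local}. For (2), transport the marking of $\F_\U(u_0)$ to $\G_P(t_0)$ by the given conjugacy, extend it over $P$, and apply Theorem~\ref{global}. For (3), let $\mathbf I$ be the group of markings of $\F$ itself. It is a subgroup of the countable mapping class group of $(\E,\Sigma)$, and it acts on $\U/\Gamma$ by changing the markings. If $\phi$ is an excellent conjugacy between two fibers marked by $f_1$ and $f_2$, then $f_2^{-1}\phi f_1$ defines an element of $\mathbf I$ that relates their marked classes. The converse is clear.
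\end{proof}

\section{Topological equivalences}\label{S4}

In this section all foliations are generalized curves.

\subsection{Moduli under transverse rigidity}

\begin{lema}\label{rigid}
\begin{enumerate}
\item Along a simple block, every marked germ of equisingular family is \Cex-conjugated to the constant family $\F\times P$.
\item Condition \TRs{} implies (R), and then $V\simeq H^1(\mathsf A_\F,\mathcal T_\F)$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $C$ be a cut-component with at most one branching component, and take that component as root if it exists. For each edge $e=(v,w)$ we have $\g_w=\g_e$, and $\wt G_w\to\wt G_e$ is onto. This follows from \eqref{MM} if $w$ is a point, and from $H_w=\langle h_e\rangle$ if $w$ is a component. So $V_C=0$, and the cocycles on $C$ form a single orbit. This proves (1).

Under \TRs, any other cut-component has a component $D$ with rigid holonomy. Suppose that $H_D$ preserved a non-zero field $X(z)\partial_z$. It would then preserve the Beltrami coefficient $X/(2\overline X)$. A solution of the Beltrami equation would be a non-holomorphic conjugacy from $H_D$ to a subgroup of $\Diff$. Hence $\g_D=0$, and (R) holds with $D$ as root.

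By \eqref{MM}, the space $H^1(\mathsf A_\F,\mathcal T_\F)$ of \cite{MMS2} is the cokernel of the coboundary $\bigoplus\g_v\to\bigoplus\g_e$ on $\mathsf T$. Dividing successively by the $\g_w$, for $w$ not a root, identifies it with $V$ modulo the image of the root algebras. Under (R) this image is zero.
\end{proof}

\begin{lema}\label{count}
If $\F$ satisfies \TRs, and is of finite type or has no Cremer point, the orbits of $\Gamma$ are countable.
\end{lema}

\begin{proof}
\step1 We show that $\pi_0(\wt G_v)$ is countable if no edge at $v$ comes from a Cremer point, and also if some edge at $v$ has $\dim\g_e=1$. Call a germ \emph{ordinary} if it is not periodic, and is either linearizable or has a root of unity as multiplier. The centralizer of an ordinary germ is countable or is a finite extension of a flow $\exp(\C X)$, see \cite{Loray}. If $\dim\g_e=1$, then $h_e$ is ordinary.

Let $v=D$. Suppose that $H_D$ contains an ordinary germ. If its centralizer contains a flow, the times $t$ for which $\exp(tX)$ commutes with $H_D$ form an analytic subset of $\C$, which is discrete or equal to $\C$. In all cases $\pi_0(\wt G_D)$ is countable. If $H_D$ contains no ordinary germ, it is abelian, because non-trivial commutators are ordinary. By our hypothesis its generators are then periodic, so it is finite and $\pi_0(\wt G_D)=1$.

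Let $v=s$, which is not a Cremer point. If $\g_s=0$, the adjacent groups $G_e$ are countable. Otherwise $\F^\sharp$ is defined at $s$ by a closed meromorphic form. An automorphism acting trivially on one edge changes a primitive of this form by a period, which leaves countably many possible actions on the other edge. So $\wt G_s\to\wt G_e$ has countable kernel. It maps $\wt G^0_s$ onto $\wt G^0_e$, and $\pi_0(\wt G_e)$ is countable. The claim follows.

\step2 We need only consider a cut-component with $V_C\neq0$. Its root has trivial algebra, so its factor of $\wh\Gamma$ is $\prod\pi_0(\wt G_v)$. Without Cremer points this group is countable.

Assume instead that $\dim V<\infty$. If $\dim\g_e=\infty$ for an edge $e=(v,w)$, then $\g_w=\g_e$. The same is then true for all edges beyond $w$, and none of them contributes to $V$. So if $V_e\neq0$, then $\dim\g_e=1$. Moreover, going from $e$ towards the root, we meet only edges with one-dimensional algebra until we reach a vertex $v_0$ with $\g_{v_0}=0$. In the normalization of \S\ref{slices} we have $k_{v_0}=1$. Hence the $e$-coordinate of $u\cdot\gamma$ depends only on $u$ and on the components of $\gamma$ along the path from $v_0$ to $w$. By Step 1 it takes countably many values as $\gamma$ varies.
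\end{proof}

\subsection{Localization of a conjugacy at the blocks}
The behavior of conjugacies near the dicritical components has been studied by Rosas, see \cite{Rosas} and \cite[\S1.3]{MMS4}. We need the following precise form.

\begin{lema}\label{localize}
Let $\phi$ be a \Ctop-conjugacy from $\F$ to $\G$. There is an isomorphism $\sigma$ of the weighted dual graphs, preserving the dicritical components and the number of singular points of each component, such that $\phi$ induces a weak conjugacy over $\sigma$ along each block.
\end{lema}

\begin{proof}
\step1 By the Remmert-Stein theorem, $\phi$ maps separatrices to separatrices. Let $S$ be a finite union of separatrices of $\F$ containing the isolated ones and at least three for each dicritical component. Choose it so that $\phi(S)$ has the same property for $\G$. The two reductions are then the minimal embedded resolutions of $S$ and $\phi(S)$, see \cite{CLNS} and \cite[\S1.2]{MMS4}. By Zariski's theorem \cite{Zariski}, there is an isomorphism $\sigma$ of the weighted graphs such that $\phi(\gamma)$ meets $\sigma(D)$ whenever a branch $\gamma$ of $S$ meets $D$.

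The same theorem, applied after adding one branch to $S$, shows that all the separatrices meeting a dicritical component $D$ are sent to separatrices meeting $\sigma(D)$. The same holds for $\phi^{-1}$. So $\sigma$ preserves the dicritical components and $\phi$ preserves the isolated separatrices. Consequently $\sigma$ preserves the numbers of singular points.

\step2 Let $p$ be a point of a dicritical component $D$, other than a corner. Let $p'\in\sigma(D)$ be the point on the image of its separatrix. Take charts $(x,y)$ at $p$ and $(x',y')$ at $p'$, with divisors $y=0$, $y'=0$ and leaves the fibers of $x$, $x'$. For small $\delta$, $\phi$ maps $\{x=0,\ 0<|y|\le\delta\}$ into the plaque $x'=0$. For small $x$, the image of the circle $\{x\}\times\{|y|=\delta\}$ is therefore a Jordan curve in a plaque $x'=X(x)$, with $X$ continuous, and it winds positively around $y'=0$.

Consider the image of $\{x\}\times\{0<|y|<\delta\}$, and the punctured disc bounded by this curve in its plaque. Each is the connected component of the complement of the curve in its leaf that lies to the left of the curve. So they coincide, and $\phi=(X(x),Y(x,y))$. Continuity of $\phi$ at the origin gives $Y\to0$ as $y\to0$. Thus $\phi$ extends continuously near $p$, and the same argument applies to $\phi^{-1}$. Hence $\phi$ lifts to a homeomorphism $\wh\phi$ between the complements of the blocks.

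\step3 Points tending to a block $N$ have images tending to the union of the blocks of $\G$. Since $N$ has arbitrarily small neighborhoods $W$ with $W\setminus N$ connected, the images tend to a single block $N'$. By symmetry, $\wh\phi$ satisfies (a) of Definition~\ref{weak}.

The block $N$ carries an isolated separatrix. Otherwise all its singular points would be corners. As its graph is a tree, there would be non-zero numbers $m_D$ such that the index along $D$ at $D\cap D'$ is $-m_{D'}/m_D$. By the Camacho-Sad formula, $(m_D)$ would lie in the kernel of a negative definite intersection matrix. Following the image of this separatrix, we get $N'=\sigma(N)$. Property (b) holds by Step 1.

\step4 Let $p=D\cap N$ be a corner, with coordinates as in Definition~\ref{weak}(c), and let $k$ be the winding number there. Take a branch $\gamma$ of $S$ meeting $D$. Near $p$, its equation is $x^my^n$ times a unit, with $n>0$. The exponents are determined by the weighted graph, so they are the same for $\phi(\gamma)$ at $\sigma(p)$. The loop $\{|x|=\varepsilon,\ y=\delta\}$ has linking number $m$ with $\gamma$, and its image has linking number $m+kn$ with $\phi(\gamma)$. Since $\phi$ preserves the orientations, these numbers are equal. So $k=0$.
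\end{proof}

\subsection{Surgery on the simple blocks}
We use the following excellence theorem.

\begin{teo}[{\cite[Theorem A]{MMS1}, \cite[Theorem 4.1]{MMS3}}]\label{exc}
If two generalized curves satisfy (NC) and (TR) and are \Ctop-conjugated, then they are \Cex-conjugated.
\end{teo}

\begin{prop}\label{straight}
Let $\F$ and $\G$ be \Ctop-conjugated generalized curves satisfying \TRs. There is an isomorphism $\sigma$ of the weighted dual graphs, preserving the dicritical components and the numbers of singular points, over which there are a \Cex-conjugacy along each non-simple block and a weak conjugacy along each simple block.
\end{prop}

\begin{proof}
Let $\sigma_0$ be given by Lemma~\ref{localize}, and use it to identify the two graphs. It respects simple blocks. Modify the graph by blowing up every corner between a simple block and a dicritical component. For a simple block $N$, let $N^+$ be the tree formed by its components and the adjacent new curves.

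\step1 We realize each $N^+$ by a germ of foliated surface $W_N$ in which all components are invariant, following Lins Neto \cite{LN}. For each component choose an integer $k\geq4$ and the hyperbolic germs
\begin{gather*}
h_1=2(z+z^2),\qquad h_2=2(z+z^3),\qquad h_3=\dots=h_{k-1}=2z,\\
h_k=(h_1\cdots h_{k-1})^{-1}.
\end{gather*}
They generate a group containing $z+z^2$ and $z+z^3$, which is not solvable \cite{Loray} and is therefore rigid. Suspend this representation and fill the holes with linear hyperbolic singular points. Add a singular point with first integral $xy$ for each corner of $N^+$. The hyperbolic indices may be shifted by integers, so we can give the sum of all the indices the prescribed self-intersection. Then glue the components at the corners.

We choose the integers $k$ so that the numbers of singular points of all these components, for all $N$, are pairwise distinct and larger than those occurring in $\F$.

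\step2 Consider the germs of $\F^\sharp$ along its non-simple blocks and the $W_N$. For each dicritical vertex, add a line bundle of the prescribed degree over $\mathbb P^1$, foliated by its fibers. Plumb these pieces according to the modified graph, using foliated charts at the dicritical corners. The graph is that of a sequence of blow-ups, so we obtain a generalized curve $\F'$ on $(\C^2,0)$.

The plumbed surface is its minimal reduction. Indeed, blowing down a $(-1)$-curve that is dicritical, or has three singular points, creates a non-reduced point, and any other $(-1)$-curve has the same neighborhood as in $\F^\sharp$. Each block of $\F'$ has a branching component, so (NC) holds. Condition (TR) holds by \TRs{} and Step 1.

Construct $\G'$ in the same way, from the non-simple blocks of $\G$ and the same $W_N$. Apply Lemma~\ref{glue}, with the identity on the $W_N$ and the weak conjugacies of Lemma~\ref{localize} on the other blocks. It shows that $\F'$ and $\G'$ are \Ctop-conjugated.

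\step3 Theorem~\ref{exc} gives an excellent conjugacy from $\F'$ to $\G'$. It preserves the numbers of singular points, so it fixes every vertex of every $N^+$. It then fixes the dicritical neighbor of each new curve. It therefore induces an isomorphism $\sigma$ of the original graphs, equal to $\sigma_0$ on the simple blocks and on the dicritical components meeting them. Along the simple blocks we keep the weak conjugacies of Lemma~\ref{localize}. Along the others we use the excellent conjugacy just found.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Choose the roots as in Lemma~\ref{rigid}. Then (R) holds, $V\simeq H^1(\mathsf A_\F,\mathcal T_\F)$, and the simple blocks contribute one point to $\U$. Assertion (1) is contained in Theorem~\ref{A}.

For (2), apply Proposition~\ref{straight} to $\F_\U(u_0)$ and $\G_P(t_0)$. The isomorphism $\sigma$ extends over $P$. The excellent conjugacies mark the non-simple blocks of $\G_P(t_0)$, hence those of $\G_P$. Theorem~\ref{global} gives $\lambda:P\to\U$ with $\lambda(t_0)=u_0$. At every $t\in P$, the germs of $\lambda^*\F_\U$ and $\G_P$ are \Cex-conjugated over $\sigma$ along these blocks.

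Along a simple block, apply Lemma~\ref{rigid}(1) with $\F_\U(u_0)$ and with $\G_P(t_0)$ as reference foliation. The two germs at $t$ are \Cex-conjugated to the constant families $\F_\U(u_0)\times P$ and $\G_P(t_0)\times P$. These are weakly conjugated over $\sigma$ by Proposition~\ref{straight}. Lemma~\ref{glue} now gives a \Ctop-conjugacy between the two germs at $t$.

For (3), let $\mathbf I_0$ be the group of mapping classes $f$ of $(\E,\Sigma)$ such that:
\begin{itemize}
\item $f$ satisfies (SL1), and satisfies (SL2) and (SL3) on the non-simple blocks;
\item along each simple block there is a weak conjugacy from $\F$ to itself over the graph automorphism induced by $f$.
\end{itemize}
By Proposition~\ref{cocycle}, $\U/\Gamma$ is the set of marked \Cex-classes of germs along the union of the non-simple blocks. So $\mathbf I_0$ acts on it by changing the markings. Along its simple blocks, every fiber of $\F_\U$ is \Cex-conjugated to $\F$. By Lemma~\ref{glue}, two fibers in the same orbit are therefore \Ctop-conjugated.

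Conversely, apply Proposition~\ref{straight} to two \Ctop-conjugated fibers. Since $\sigma$ preserves the numbers of singular points, the excellent conjugacies along the non-simple blocks extend to a homeomorphism of the divisors that satisfies (SL1) and induces $\sigma$. Read through the markings, it is an element of $\mathbf I_0$ relating the two points of $\U/\Gamma$. Finally, $\mathbf I_0$ is countable, and Lemma~\ref{count} gives the last assertion.
\end{proof}

\section{Necessity of the hypotheses}\label{S5}

Assertion (1) of Theorem~\ref{C} rests on the following example.

\begin{prop}\label{example}
There is an equisingular family $(\G_t)_{t\in\C}$ of non-dicritical generalized curves of finite type, satisfying (NC) and having only hyperbolic singular points, such that the $\G_t$ with $0<\operatorname{Im}t<\pi$ are all \Ctop-conjugated to each other and are not \Ctop-conjugated to $\G_0$.
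\end{prop}

\begin{proof}
\step1 \textit{Construction.} Put $a=e^{2\pi}$. Consider the homotheties $w\mapsto aw$ and $w\mapsto a(w-1)+1$, and the inverse of their product. The last one has ratio $a^{-2}$ and a real center. View them as germs at $w=\infty$ and suspend them over a sphere with three holes. This gives a foliation with a multivalued first integral $w$ having these three monodromies. Fill the holes with the linear models
\[
w-w_s=x^{-m}y^{-1},\qquad m=i,\ i,\ 1-2i,
\]
where $w_s\in\R$ is the center of the corresponding homothety and the sphere is $\{y=0\}$. The indices $-m$ add up to $-1$, so the sphere has self-intersection $-1$. Take two copies $D_1,D_2$ of this germ, with first integrals $w_1,w_2$.

Let $D_0$ be the zero section $\{y=0\}$ of $\mathcal O_{\mathbb P^1}(-3)$, foliated by
\[
w=y^{-i}x^{-1}(x-1)^{-1}.
\]
Its singular points are $x=0,1,\infty$, with indices $i,i,-3-2i$. The monodromy of $w$ consists of multiplications by powers of $a$. Identify the linear models at $x=0$ and $x=1$ with those at the first singular points of $D_1$ and $D_2$, so that
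\[
w_1=w,\qquad w_2=cw,\qquad c=e^t.
\]
The chain with weights $-1,-3,-1$ blows down to a smooth point, and we obtain an equisingular family $(\G_t)$. Each component has three singular points, all hyperbolic. So (NC) holds. All the $\g_e$ are one-dimensional, so $\G_t$ is of finite type.

\step2 \textit{Conjugacies.} Let $t(\theta)$, $\theta\in[0,1]$, be a smooth path in the strip, so that $c\notin\R$. A dot denotes $d/d\theta$. Define $\R$-linear maps of $\C$, depending on $\theta$, by
\[
B(1)=0,\qquad B(1/c)=-\dot c/c^2,\qquad B_2(w_2)=(\dot c/c)w_2+cB(w_2/c).
\]
Then $B_2(1)=0$. The \emph{total divisor} is the union of the exceptional divisor and the five separatrices. On its complement, over the path, we look for a real vector field $\xi$ lifting $\partial_\theta$ such that
\[
\xi\cdot w=B(w)\ \text{ near }D_0\cup D_1,\qquad \xi\cdot w_2=B_2(w_2)\ \text{ near }D_2.
\]
The two equations agree near $D_0\cap D_2$. They do not depend on the determinations of $w$ and $w_2$, because $B$ and $B_2$ are $\R$-linear and vanish on $\R$.

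The divisor is covered by finitely many charts in which $w-w_s=x^{-m}y^{-m'}$, with $m'\ne0$ and $w_s$ real; near $D_2$, read $w_2$ and $B_2$ instead. At regular points $m=0$. If the chart meets a separatrix, we name the coordinates so that this separatrix is $\{y=0\}$. In each chart a solution is
\[
\dot x=0,\qquad\dot y=-\frac{B(w-w_s)}{m'(w-w_s)}\,y.
\]
The coefficient of $y$ is single valued, bounded, and smooth off the total divisor. Patch these solutions by a partition of unity, using a single chart near each separatrix.

For every local equation $u$ of a component of the total divisor, $(\xi\cdot u)/u$ is bounded. So the trajectories starting close to the origin exist for $\theta\in[0,1]$ and avoid the separatrices. Their distance to the origin changes by a bounded factor. Near a separatrix, $x$ is constant and $|y|$ changes by a bounded factor. Hence the flow and its inverse extend continuously to the separatrices and to the origin. The flow transforms $w$ by linear maps, so it sends leaves to leaves. Being an isotopy, it preserves the orientations. Thus $\G_{t(0)}$ and $\G_{t(1)}$ are \Ctop-conjugated.

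\step3 \textit{An invariant.} For $t=0$ the monodromy of $w$ is real. The union of $\{\operatorname{Im}w=0\}$ and the separatrices is then closed, invariant and nowhere dense. It has points off the separatrices arbitrarily close to the origin. We show that for $c\notin\R$ the foliation $\G_t$ has no set $K$ with these properties.

Near a hyperbolic point, each leaf other than the axes accumulates on both axes. Following the components, we see that $K$ has points off the total divisor in every neighborhood of $D_0\cap D_1$. In a small polydisc at either corner, the level sets of $w$ modulo $a^\Z$ are connected: in logarithmic coordinates they are the intersections of complex lines with a convex set. So there is a non-empty closed set $A\subset\C^*$, with $aA=A$, such that $K$ is given off the axes by $w\in A$. Transport along $D_0$ shows that $A$ is the same at the two corners.

The holonomy group of $D_1$ contains a commutator $w\mapsto w+\rho$ with $\rho\in\R^*$. So $A$ is stable under $w\mapsto w\pm\rho$ on some region $|w|>R$. Using $D_2$ and increasing $R$, it is also stable there under $w\mapsto w\pm\rho/c$. Since $aA=A$, it is stable under the translations by $\pm a^{-k}\rho$ and $\pm a^{-k}\rho/c$ on $|w|>a^{-k}R$, for every $k$. Now $1$ and $1/c$ span $\C$ over $\R$, and $A$ is closed. Therefore $A$ contains a disc around each of its points, and $K$ has non-empty interior. This is a contradiction.
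\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
(1) Take $\F=\G_0$, and suppose that a weakly complete family has countable topological classes. There is a holomorphic map $\lambda$ from $\C$ to its parameter space such that $\G_t$ is \Ctop-conjugated to the fiber over $\lambda(t)$ for all $t$. By Proposition~\ref{example}, $\lambda$ maps the strip $0<\operatorname{Im}t<\pi$ into one class, which is countable. So $\lambda$ is constant on the strip, hence on $\C$. Then all the $\G_t$ are conjugated to $\G_0$, which contradicts the same proposition.

(2) Here $V=\C\{z\}$. Suppose that there is a weakly complete family over a finite dimensional manifold $W$. Take $n>\dim W$ and a linear injection $\lambda:\C^n\to V\times\{d\}$. The family $\lambda^*\F_\U$ gives a holomorphic map $\mu:\C^n\to W$, whose non-empty fibers have positive dimension. The map $\lambda$ embeds such a fiber into a single topological class of $\U$. This contradicts Theorem~\ref{B}(3).
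\end{proof}

\end{document}
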